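# Fisher information for the homogeneous Boltzmann equation with an arbitrary angular kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** For cutoff hard potentials we prove that the Fisher information is bounded uniformly in time and that the solution converges to equilibrium in relative Fisher information. This holds in every dimension $d\ge2$, for every integrable angular kernel, and for every datum with finite mass, energy and Fisher information. The convergence is exponential when the angular kernel is bounded below by a positive constant. For $d\ge3$ we raise the universal constant in the monotonicity criterion of Imbert, Silvestre and Villani from $d-2$ to $d$. In dimension three this gives monotonicity for all angular kernels in the whole range $-3\le\gamma\le1$. In dimension two we show that monotonicity can fail.

## 1. Introduction

For $v,v_*\in\mathbb R^d$ write $z=(v+v_*)/2$ and $v-v_*=r\sigma$, with $r>0$ and $\sigma\in S^{d-1}$. We study
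$$
\partial_tf=Q(f),\qquad Q(f)(v)=\iint \alpha(r)\,b(\sigma\cdot\sigma')\Big[f\big(z+\tfrac r2\sigma'\big)f\big(z-\tfrac r2\sigma'\big)-f(v)f(v_*)\Big]d\sigma'dv_*. \tag{1}
$$
The Fisher information is $I(f)=\int|\nabla f|^2/f=4\int|\nabla\sqrt f|^2$, with the convention $0/0=0$. Call $f\ge0$ *normalized* if $\int(1,v,|v|^2)f=(1,0,d)$. Let $M$ be the standard Gaussian. For normalized $f$,
$$
I(f|M):=\int\frac{|\nabla f+vf|^2}{f}=I(f)-d\ \ge 0 .
$$

### Previous results

Let $\alpha=r^\gamma$ with $0<\gamma\le1$. Alonso, Bagland and Lods [ABL, Theorem 1.1] proved $\sup_tI(f_t)<\infty$ for $d\ge3$ and $b\in L^2(S^{d-1})$. They assume $I(f_0)<\infty$ and $f_0\in L^1_\eta\cap L^2_\mu\cap H^{(5-d)^+/2}_\nu$ with large weights.

For Maxwell molecules, $I$ was known to be nonincreasing by work of Toscani [T] and Villani [V1]. Guillen and Silvestre [GS] proved monotonicity for the Landau equation with a large class of potentials. The strongest general result for (1) is due to Imbert, Silvestre and Villani [ISV]. See also [V2], which discusses the decay of $I$ as a route to equilibrium.

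To state their result, let $X_{ij}=\sigma_i\partial_j-\sigma_j\partial_i$ be the rotation fields on the sphere, so that $|\nabla_\sigma h|^2=\sum_{i<j}(X_{ij}h)^2$. A prime on a function on the sphere denotes evaluation at $\sigma'$. Assume
$$
\int\big(1-(\sigma\cdot\sigma')^2\big)b(\sigma\cdot\sigma')\,d\sigma'<\infty. \tag{2}
$$
Let $\Lambda_b$ be the largest constant such that, for all smooth positive even $h=e^\phi$,
$$
\frac14\iint(h+h')\sum_{i<j}\big((X_{ij}\phi)'-X_{ij}\phi\big)^2\,b\ \ge\ \Lambda_b\iint\frac{(h'-h)^2}{h+h'}\,b. \tag{3}
$$
The left side is $\int h\,\Gamma^2_{\mathcal B,\Delta}(\phi,\phi)$ in their notation. They prove the following.

- The Fisher information of smooth, positive, decaying solutions is nonincreasing if $r|\alpha'|/\alpha\le2\sqrt{\Lambda_b}$ [ISV, Theorem 1.2].
- $\Lambda_b\ge d-2$ for every $b$, and $\Lambda_b\ge d$ for constant kernels and mixtures of heat kernels.
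- For $d=2$ there are singular kernels with $\Lambda_b=0$.

For $d=3$ and general $b$, this covers $|\gamma|\le2$. For the inverse power laws with $-3<\gamma<-2$, they check the criterion by a numerical comparison of kernels.

### New results

For $\alpha=r^\gamma$, $0<\gamma\le 1$, and $b\in L^1$, "the solution" means the unique solution conserving mass, momentum and energy [LM1]. By scaling and translation we may normalize $f_0$ and take $\int b\,d\sigma'=1$.

**Theorem 1.** *Let $d\ge2$, $\alpha=r^\gamma$ with $0<\gamma\le1$, and $b\ge0$ with $\int b\,d\sigma'=1$. There are $c,C>0$, depending only on $d,\gamma,b$, such that for every normalized $f_0$ with $I(f_0)<\infty$ and all $t\ge0$,*
$$
I(f_t|M)\le Ce^{-ct}I(f_0)+C\int_0^te^{-c(t-s)}\|f_s-M\|_{L^1}^{1/2}\,ds. \tag{4}
$$
*Consequently, after adjusting the constants:*

*(a) $I(f_t)\le C\big(1+e^{-ct}I(f_0)\big)$.*

*(b) $I(f_t|M)\to0$ as $t\to\infty$.*

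*(c) If $\inf b>0$, the convergence is exponential. If in addition $d\ge3$ and $b$ is bounded, as for hard spheres in $\mathbb R^3$, then $I(f_t|M)\le Ce^{-ct}I(f_0)$.*

Part (a) removes all the auxiliary hypotheses of [ABL], and its bound for large times does not depend on the datum. Theorem 1 does not use monotonicity. By Theorem 3, it covers kernels for which monotonicity is false.

**Theorem 2.** *Let $d\ge3$. For every $b\ge0$ satisfying (2), one has $\Lambda_b\ge d$. Hence the Fisher information is nonincreasing along the solutions considered in [ISV] whenever $r|\alpha'|/\alpha\le2\sqrt d$.*

For $d=3$ the range grows from $|\gamma|\le2$ to $|\gamma|\le2\sqrt3$. This contains all very soft potentials, so the numerical step of [ISV] is no longer needed in dimension three.

The monotonicity hypothesis of the existence theorem [ISV, Theorem 1.6] also becomes automatic. Thus, for $d=3$, $-3<\gamma\le0$, $0<s<1$ and *every* $b$ comparable to $|\sin\theta|^{-2-2s}$, nonnegative data in $L^\infty_q$ with $q$ large have global classical solutions. I do not claim that the constant $d$ is optimal.

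**Theorem 3.** *Let $d=2$ and $\alpha=r^\gamma$ with $0<\gamma\le1$. There are a strictly positive analytic kernel $b$ and a mixture $f_0$ of four Gaussians such that $I(f_t)>I(f_0)$ for all small $t>0$.*

To my knowledge, all three theorems are new. The passage to $F=f\otimes f$ in the coordinates $(z,r,\sigma)$ follows [GS, ISV].

## 2. Proof of Theorem 1

Let $Ph(\sigma)=\int b(\sigma\cdot\sigma')h(\sigma')\,d\sigma'$. This operator preserves integrals and constants. It commutes with orthogonal transformations, hence with each $X_{ij}$. We write $\bar h$ for the mean of $h$ on the sphere.

### 2.1. A strict contraction on the sphere

**Lemma 4.** *There are $\kappa\in(0,1)$ and $C$, depending only on $d$ and $b$, such that for $h\ge0$ with $\sqrt h\in H^1(S^{d-1})$,*
$$
\int\frac{|\nabla Ph|^2}{Ph}\le(1-\kappa)\int\frac{|\nabla h|^2}h+C\|h-\bar h\|_{L^1}.
$$

*Proof.* Put $b_1=\min(b,1)$ and
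$$
\Theta(\sigma,\tau)=\int b_1(\sigma\cdot\sigma')b_1(\tau\cdot\sigma')\,d\sigma'.
$$
As in the proof of Steinhaus's theorem, $\Theta$ is continuous and equals a positive constant on the diagonal. So there are $\kappa\in(0,1)$ and $\delta>0$ with $\Theta\ge\kappa$ for $|\sigma-\tau|\le\delta$. Choose finitely many smooth nonzero functions $\chi_l$ with $\sum\chi_l^2=1$ and supports of diameter at most $\delta$. Put $h_l=\chi_l^2h$ and $m_l=\int h_l$. We omit indices with $m_l=0$.

Fix $X=X_{ij}$. Let $p=Xh/h$ and $q=XPh/Ph=P(hp)/Ph$. Expanding the square gives
$$
\int hp^2-\int(Ph)q^2=\iint b(\sigma\cdot\sigma')\,h(\sigma)\big(p(\sigma)-q(\sigma')\big)^2d\sigma\, d\sigma'.
$$
For a measure $\mu$ of mass at most $m$ and any constant $a$,
$$
\int(p-a)^2d\mu\ge\frac1{2m}\iint(p(\sigma)-p(\tau))^2d\mu\, d\mu .
$$
For each $\sigma'$, apply this to $d\mu=b_1(\sigma\cdot\sigma')h_l(\sigma)d\sigma$. Integrate in $\sigma'$ and sum over $l$:
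$$
\begin{aligned}
\int hp^2-\int(Ph)q^2&\ge\sum_l\frac\kappa{2m_l}\iint h_l(\sigma)h_l(\tau)(p(\sigma)-p(\tau))^2\\
&=\kappa\int hp^2-\kappa\sum_l\frac{a_l^2}{m_l},\qquad a_l=\int\chi_l^2Xh .
\end{aligned}
$$

Let $\Delta=\|h-\bar h\|_{L^1}$. Integration by parts gives
$$
a_l=-2\int\chi_l(X\chi_l)h=-2\int\chi_l(X\chi_l)(h-\bar h).
$$
Hence $a_l^2\le Cm_l\bar h$ and $|a_l|\le C\Delta$. Also $\bar h\int\chi_l^2\le m_l+\Delta$. Use the first bound on $a_l$ if $m_l\le\Delta$, and the second otherwise. In both cases $a_l^2/m_l\le C\Delta$. Summing over $i<j$ finishes the proof. ∎

### 2.2. The gain term

In this subsection $\alpha=\min(r,n)^\gamma$ with $1\le n\le\infty$, so $|\nabla_v\log\alpha|\le1/r$. For normalized $f$ put
$$
F=f\otimes f,\qquad H=PF,\qquad Q^+=\int\alpha H\,dv_*,\qquad\nu=\int\alpha f_*\,dv_* .
$$
Here $P$ acts on $\sigma$ at fixed $(z,r)$, and a star denotes evaluation at $v_*$. Thus $Q(f)=Q^+-\nu f$.

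We treat $I(f)$ and $I(f|M)$ together, using a parameter $\omega\in\{0,1\}$. Set
$$
D=\nabla_v+\omega v,\qquad\eta=Df/f,\qquad I_\omega=\int f|\eta|^2,\qquad\mathcal N=\int\nu f|\eta|^2,
$$
$$
\Omega=\alpha\,\big(r^{-2}+\omega|v|^2+\omega|v_*|^2\big),\qquad\mathcal E=\iint\Omega\,(f+\omega M)\,|f_*-\omega M_*| .
$$
In both cases $D(\omega M)=0$. We shall assume
$$
\omega\int\alpha M_*\,dv_*\le K\nu, \tag{5}
$$
which holds with $K=0$ when $\omega=0$.

**Lemma 5.** *Assume (5), and that $I(f)$, $\mathcal N$ and $\mathcal E$ are finite. Then $DQ^+-f\nabla\nu=U+V$, where*
$$
\int\frac{|U|^2}{Q^+}\le(1-c_0)\mathcal N+C\mathcal E,\qquad\int\frac{|V|^2}{Q^++\nu f}\le C\mathcal E.
$$
*The constants $c_0>0$ and $C$ depend only on $d,b,K$. For $\omega=0$ we also have $I(Q^+)\le C(\mathcal N+\mathcal E)$.*

*Proof.* The functions $\Omega$ and $MM_*$ do not depend on $\sigma$, and
$$
F-\omega MM_*=f(f_*-\omega M_*)+\omega M_*(f-\omega M).
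$$
So $\iint\Omega|F-\omega MM_*|\le\mathcal E$. Averaging in $\sigma$ contracts $L^1$, and therefore
$$
\iint\Omega\,\big(|F-\bar F|+|H-F|+|H-\omega fM_*|\big)\le7\mathcal E. \tag{6}
$$

*The decomposition.* Let $\Pi=\mathrm{Id}-\sigma\otimes\sigma$ and $D_*=\nabla_{v_*}+\omega v_*$. Define
$$
\begin{aligned}
D_z&=D+D_*=\nabla_z+2\omega z,\\
D_r&=\sigma\cdot(D-D_*)=2\partial_r+\omega r,\\
D_\sigma&=\Pi(D-D_*)=\tfrac2r\nabla_\sigma .
\end{aligned}
$$
The operators $D_z$ and $D_r$ commute with $P$. Fix $\lambda\in(0,1]$ with $(1+\lambda)^2(1-\kappa)\le1$, and put
$$
W=(D-\lambda\Pi D_*)H=\tfrac12\big[(1-\lambda\Pi)D_zH+\sigma D_rH+(1+\lambda)D_\sigma H\big],\qquad U=\int\alpha W\,dv_* .
$$
The term with $\lambda$ will convert the angular gain of Lemma 4 into a gain in all directions.

Since $\Pi\nabla\alpha=0$, integration by parts gives, for $\Phi=H$ or $\Phi=M_*$,
$$
\int\alpha\,\Pi D_*\Phi\,dv_*=\int\alpha\,\Phi\,e\,dv_*,\qquad e=\omega\Pi v_*-(d-1)\sigma/r .
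$$
A cutoff near $r=0$ justifies this and the differentiations under the integral, because $\alpha\Phi/r$ is integrable. In particular $\omega\int\alpha M_*e\,dv_*=0$, and
$$
DQ^+=U+\int\alpha H\,(\nabla_v\log\alpha+\lambda e)\,dv_*. \tag{7}
$$
So the decomposition holds with
$$
V=\int\alpha\big[(H-F)\nabla_v\log\alpha+\lambda(H-\omega fM_*)e\big]dv_* .
$$
By Cauchy–Schwarz and (5),
$$
|V|^2\le C(Q^++\nu f)\int\Omega\,\big(|H-F|+|H-\omega fM_*|\big)dv_* .
$$
With (6), this proves the bound on $V$.

*The bound on $U$.* By Cauchy–Schwarz, $\int|U|^2/Q^+\le\iint\alpha|W|^2/H$. The function $H$ is even in $\sigma$. The first of the three terms of $W$ is even in $\sigma$. The other two are odd, and orthogonal to each other. All cross terms therefore vanish:
$$
4\int\frac{|U|^2}{Q^+}\le\iint\frac\alpha H\Big[|(1-\lambda\Pi)D_zH|^2+|D_rH|^2+(1+\lambda)^2|D_\sigma H|^2\Big]. \tag{8}
$$

For $a\in\mathbb R^d$ we have $|(1-\lambda\Pi)a|^2\le|a|^2-\lambda|\Pi a|^2$. The quadratic form $a\mapsto\int b(\sigma\cdot\sigma')|\Pi(\sigma)a|^2d\sigma$ is positive definite. By rotation invariance it is at least $\beta|a|^2$, with $\beta>0$ independent of $\sigma'$. Jensen's inequality gives
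$$
\frac{|(1-\lambda\Pi)D_zH|^2}{H}(\sigma)\le\int b(\sigma\cdot\sigma')\frac{|(1-\lambda\Pi(\sigma))(D_zF)'|^2}{F'}\,d\sigma'.
$$
So the first term of (8) is at most $(1-\lambda\beta)\iint\alpha|D_zF|^2/F$. Likewise, the second is at most $\iint\alpha|D_rF|^2/F$. By Lemma 4 and (6), the third is at most $\iint\alpha|D_\sigma F|^2/F+C\mathcal E$.

Now $D_zF=F(\eta+\eta_*)$ and $\sigma D_rF+D_\sigma F=F(\eta-\eta_*)$. Hence
$$
4\int\frac{|U|^2}{Q^+}\le4\mathcal N-\lambda\beta\iint\alpha F|\eta+\eta_*|^2+C\mathcal E.
$$
Write $f_*\eta_*=D_*(f_*-\omega M_*)$ and integrate by parts in $v_*$. By Cauchy–Schwarz and (5),
$$
\Big|\iint\alpha F\,\eta\cdot\eta_*\Big|=\Big|\iint\alpha f\,\eta\cdot(\nabla_v\log\alpha+\omega v_*)(f_*-\omega M_*)\Big|\le C\sqrt{\mathcal N\mathcal E}.
$$
Thus $\iint\alpha F|\eta+\eta_*|^2\ge\mathcal N-C\mathcal E$. This proves the bound on $U$ with $c_0=\lambda\beta/4$.

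The last assertion follows from (7) and Cauchy–Schwarz, since $\iint\Omega H=\mathcal E$ when $\omega=0$. ∎

**Lemma 6.** *Let $f_t$ be a normalized solution on $[t_1,t_2]$. Assume that (5) holds, that $I(f_t)$ is bounded, and that $\mathcal N+\mathcal E$ is integrable in time. Then*
$$
I_\omega(t_2)+c\int_{t_1}^{t_2}\mathcal N\,dt\le I_\omega(t_1)+C\int_{t_1}^{t_2}\mathcal E\,dt,
$$
*with $c,C>0$ depending only on $d,b,K$.*

*Proof.* By Lemma 5 and Cauchy–Schwarz, $\partial_tDf=U+V-\nu Df$ is integrable in $(t,v)$. So $f$ and $Df$ are absolutely continuous in $t$ for almost every $v$. For $\delta>0$ let $\eta_\delta=Df/(f+\delta)$. The chain rule and Young's inequality give, for $0<\varepsilon<1$,
$$
\begin{aligned}
\partial_t\frac{|Df|^2}{f+\delta}&=2\eta_\delta\cdot(U+V)-Q^+|\eta_\delta|^2-\nu(f+2\delta)|\eta_\delta|^2\\
&\le\frac{|U|^2}{(1-\varepsilon)Q^+}+\frac{|V|^2}{\varepsilon(Q^++\nu f)}-(1-\varepsilon)\nu f|\eta_\delta|^2 .
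\end{aligned}
$$
Choose $\varepsilon$ so that $c=1-\varepsilon-\frac{1-c_0}{1-\varepsilon}>0$. Integrate, apply Lemma 5, and let $\delta\downarrow0$ by monotone convergence. ∎

### 2.3. Conclusion

The fractional Hardy inequality states that $\int|x|^{-a}g^2\le C\|g\|^2_{\dot H^{a/2}}$ for $0<a<d$. Apply it to translates of $\sqrt f$ and interpolate between $L^2$ and $\dot H^1$. For normalized $f$ this gives
$$
\sup_v\int|v-v_*|^{\gamma-2}f_*\,dv_*\le CI(f)^{1-\gamma/2}. \tag{9}
$$
Since $I(f)\ge d$, it follows that $\mathcal E\le CI(f)$ for $\omega=0$, uniformly in $n$.

**Step 1: truncated kernels.** Take $\omega=0$, $n<\infty$ and $N=2n^\gamma$. The operator $Q$ is then Lipschitz in $L^1$ on probability densities. So the solution $f^n$ is the $L^1$ limit, as $\tau\to0$, of the Euler scheme
$$
f\longmapsto f+\tau Q(f)=(1-\tau N)f+\tau Q^++\tau(N-\nu)f .
$$
For $\tau N\le1$ this map preserves normalized densities.

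Lemma 5 gives $I(Q^+)\le C_nI(f)$. Since $\nu\le N-\nu$ and $|\nabla\nu|^2\le\nu\int\alpha r^{-2}f_*$, we also have $I((N-\nu)f)\le2NI(f)+2\mathcal E$. The functional $I$ is convex and homogeneous of degree one, so each step multiplies it by at most $1+C_n\tau$. By lower semicontinuity, $I(f^n_t)$ is locally bounded in time.

Lemma 6 therefore applies. With Gronwall's lemma it gives
$$
I(f^n_t)+c\int_0^t\mathcal N\,ds\le e^{Ct}I(f_0), \tag{10}
$$
with constants independent of $n$.

**Step 2: removing the truncation.** On bounded time intervals, $f^n_t$ is bounded in $W^{1,1}$ and has fixed energy, and $\partial_tf^n$ is bounded in $L^1$. So a subsequence converges in $C([0,T];L^1((1+|v|)dv))$ for every $T$. The limit $f$ solves (1), with mass $1$, momentum $0$ and energy at most $d$.

To see that no energy is lost, we use the test function $\varphi=\varepsilon^{-1}\log(1+\varepsilon|v|^2)$, following Lu [L]. In a collision, $\varphi+\varphi_*$ decreases by at most
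$$
\varepsilon^{-1}\log(1+\varepsilon^2|v|^2|v_*|^2).
$$
This quantity is at most $|v||v_*|$ and tends to $0$ with $\varepsilon$. Since $\gamma\le1$, the integral $\iint r^\gamma|v||v_*|ff_*$ is bounded in time. Dominated convergence shows that the energy of $f_t$ is at least $d$. Hence $f$ is the unique conservative solution [LM1, Theorem 1.5].

For each $t$, $\nabla\sqrt{f^n_t}\rightharpoonup\nabla\sqrt{f_t}$ in $L^2$, and $\nu^n\to\nu$ locally uniformly. By lower semicontinuity and Fatou's lemma, (10) holds for $f$.

**Step 3: large times.** For $t\ge1$, each moment of $f_t$ is bounded by a constant depending only on its order and on $d,\gamma,b$ [LM1, Theorems 1.3 and 1.5]. Hölder's inequality gives
$$
|v|^2+d=\int r^2f_*\le\nu^{\frac2{4-\gamma}}\Big(\int r^4f_*\Big)^{\frac{2-\gamma}{4-\gamma}}.
$$
So $\nu\ge c(1+|v|)^\gamma$ for $t\ge1$.

Now take $\omega=1$. Then (5) holds and $\mathcal N\ge cI_1$. By (10) and the moment bounds, $\mathcal N$ is locally integrable on $[1,\infty)$. Put $\Delta=\|f_t-M\|_{L^1}\le2$. By (9), the bound on the sixth moment and Young's inequality, for every $\varepsilon>0$,
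$$
\mathcal E\le C(I_1+d)^{1-\gamma/2}\Delta+C\int(1+|v|)^3|f-M|\le\varepsilon I_1+C_\varepsilon\Delta^{1/2}.
$$
For small $\varepsilon$, Lemma 6 yields
$$
I_1(t_2)+c\int_{t_1}^{t_2}I_1\le I_1(t_1)+C\int_{t_1}^{t_2}\Delta^{1/2}\qquad\text{for all }1\le t_1<t_2 .
$$
Gronwall's lemma, together with (10) on $[0,1]$, proves (4) and hence (a).

**Step 4: convergence.** By (4), part (b) follows once we know $\Delta\to0$. We recall the classical argument.

By the $H$-theorem, the entropy production tends to zero along some sequence $t_k\to\infty$. By (a) and the moment bounds, a subsequence of $f_{t_k}$ converges in $L^1$ and almost everywhere to a normalized $f_\infty$. By Fatou's lemma, $f_\infty$ has zero entropy production.

So for almost every $(z,r)$, the function $h=f_\infty\otimes f_\infty$ of $\sigma$ satisfies $h=h'$ almost everywhere on $\{b>0\}$. Then $h(\sigma)=h(\tau)$ almost everywhere on $\{\Theta>0\}$, and $h$ is constant. The classical characterization of Maxwellians gives $f_\infty=M$.

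By (a) and Sobolev's inequality, $f_{t_k}$ is bounded in some $L^p$ with $p>1$. Together with the moment bounds, this shows that its entropy converges to that of $M$. Monotonicity of the entropy and Pinsker's inequality give $\Delta\to0$.

For (c), insert the known $L^1$ rates in (4). If $b\in L^1$ and $\inf b>0$, then $\Delta$ decays exponentially for data with finite mass, energy and entropy [AGT, Section 5]. Our datum has finite entropy by the logarithmic Sobolev inequality. If also $d\ge3$ and $b$ is bounded, then $\Delta\le Ce^{-ct}$ with constants depending only on $d,\gamma,b$ [LM2]. ∎

## 3. Proof of Theorem 2

We prove (3) for each deviation angle separately, by restricting to great circles. The notation of this section is independent of Section 2.

### 3.1. An inequality on the circle

Let $g>0$ be smooth and $\pi$-periodic. Fix $\theta$, and set $G=g(\cdot+\theta)$ and $s=|\sin\theta|$. A dot denotes the derivative, and $\langle\cdot\rangle$ the mean over a period. Put $p=\dot g/g$, $q=\dot G/G$ and
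$$
A=\big\langle(g^2+G^2)(p-q)^2\big\rangle,\qquad E=\big\langle\dot g^2+\dot G^2\big\rangle,\qquad R=\Big\langle\frac{(G^2-g^2)^2}{g^2+G^2}\Big\rangle .
$$

**Proposition 7.** *We have $s^2E\ge R$ and $A+s^2E\ge3R$.*

The proof uses an inequality of Exner, Harrell and Loss [EHL]. For smooth, positive, $\pi$-periodic $m$,
$$
\langle m^2\rangle-\langle m^{-2}\rangle^{-1}\le\langle\dot m^2\rangle. \tag{11}
$$
For completeness, let $a=\langle m^{-2}\rangle^{-1}$ and $Z(x)=m(x)\exp\big(ia\int_0^xm^{-2}\big)$. Then $Z(x+\pi)=-Z(x)$, so $Z$ has only odd frequencies. Hence $\langle|\dot Z|^2\rangle\ge\langle|Z|^2\rangle$, which is (11).

*Proof of Proposition 7.* By periodicity and symmetry we may assume $0<\theta\le\pi/2$.

**Step 1: a change of variables.** Write $g=\rho\cos(\psi+\frac\pi4)$ and $G=\rho\sin(\psi+\frac\pi4)$, with $|\psi|<\pi/4$. Define
$$
j=\cos2\psi=\frac{2gG}{\rho^2}\in(0,1],\qquad m=\rho j,\qquad k=G-g=\sqrt2\rho\sin\psi,\qquad w=k\sqrt j .
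$$
Since $\rho^2\dot\psi=gG(q-p)$, we have
$$
A=\big\langle4\rho^2\dot\psi^2/j^2\big\rangle,\qquad R=\langle k^2+w^2\rangle,\qquad w^2\le wk\le k^2. \tag{12}
$$
The vector $(m,k,w)/\rho$ has length one and depends only on $\psi$. The squares of the $\psi$-derivatives of its components are
$$
4(1-j^2),\qquad1+j,\qquad(1+j)(2j-1)^2/j .
$$
Their sum is $(1+j)^2/j$. As $\dot g^2+\dot G^2=\dot\rho^2+\rho^2\dot\psi^2$, we get
$$
\dot m^2+\dot k^2+\dot w^2=\dot g^2+\dot G^2+(j+j^2+j^3)\rho^2\dot\psi^2/j^2 .
$$
Therefore
$$
\langle\dot m^2+\dot k^2+\dot w^2\rangle\le E+\tfrac34A. \tag{13}
$$

**Step 2: an area bound.** Let $T=\langle G\dot g-g\dot G\rangle=-\langle\rho^2\dot\psi\rangle$ and $\xi=\tan2\psi$. Then $A=\langle m^2\dot\xi^2\rangle$, and $2T=-\langle(m^2-a)\dot\xi\rangle$ for every constant $a$. Take $a=\langle m^{-2}\rangle^{-1}$. Cauchy–Schwarz and (11) give
$$
4T^2\le A\,\langle(m-a/m)^2\rangle=A\,(\langle m^2\rangle-a)\le A\,\langle\dot m^2\rangle. \tag{14}
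$$

Let $0<\varepsilon<1$ and $\mu\ge0$ satisfy
$$
\mu^2\le16\varepsilon\big(1-\tfrac34\varepsilon s^2\big). \tag{15}
$$
By (14) and the arithmetic–geometric mean inequality,
$$
\big(1-\tfrac34\varepsilon s^2\big)A+\varepsilon s^2\langle\dot m^2\rangle\ge\mu sT.
$$
Combining this with $\varepsilon s^2$ times (13) gives
$$
A+s^2E\ge\mu sT+(1-\varepsilon)s^2E+\varepsilon s^2\langle\dot k^2+\dot w^2\rangle. \tag{16}
$$

**Step 3: Fourier series.** Write $g=\sum g_ne^{2inx}$, and similarly for $k$ and $w$. Then
$$
|k_n|^2=4\sin^2(n\theta)|g_n|^2,\qquad E=8\sum n^2|g_n|^2,\qquad T=4\sum n\sin(2n\theta)|g_n|^2 .
$$
Since $|\sin n\theta|\le|n|s$, we get $R\le2\langle k^2\rangle\le s^2E$. This is the first assertion.

For each $n$ put $y=ns$ and $Y=y^2$. Let $L\ge3$. Using $wk\ge w^2$ and $k_0=0$, and completing squares,
$$
\begin{aligned}
\varepsilon s^2\langle\dot w^2\rangle-3\langle w^2\rangle&\ge\sum_n\Big[(4\varepsilon Y+L-3)|w_n|^2-L\operatorname{Re}(w_n\bar k_n)\Big]\\
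&\ge-\sum_{n\ne0}\frac{L^2|k_n|^2}{4(4\varepsilon Y+L-3)} .
\end{aligned}
$$
Subtract $3R$ from (16) and insert this bound. Modes with $\sin n\theta=0$ contribute $8(1-\varepsilon)Y|g_n|^2\ge0$. For the other modes put $\zeta=y\cot n\theta$. We obtain
$$
A+s^2E-3R\ge8\sum_{\sin n\theta\ne0}\sin^2(n\theta)\,|g_n|^2\,\Phi_n,
$$
where
$$
\Phi_n=\mu\zeta+(1-\varepsilon)\zeta^2+(1+\varepsilon)Y-\frac32-\frac{L^2}{8(4\varepsilon Y+L-3)} .
$$
Since $\Phi_{-n}=\Phi_n$, it remains to choose $\varepsilon,\mu,L$ so that $\Phi_n\ge0$ for $n\ge1$.

**Step 4: the case $s^2\ge2/3$.** Take $(\varepsilon,\mu,L)=(\frac78,\frac54,3)$. Then (15) holds and
$$
\Phi_n=\tfrac54\zeta+\tfrac18\zeta^2+\tfrac{15}8Y-\tfrac32-\tfrac9{28Y}.
$$
If $n\ge2$, then $Y\ge\frac83$. Minimizing over $\zeta$ gives $\Phi_n\ge-\frac{25}8+5-\frac32-\frac{27}{224}>0$.

If $n=1$, then $\zeta=\sqrt{1-Y}$, and $\Phi_1$ is a concave function of $Y\in[\frac23,1]$. Its endpoint values are $\frac5{4\sqrt3}-\frac{29}{42}>0$ and $\frac3{56}>0$.

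**Step 5: the case $s^2\le2/3$.** Take $(\varepsilon,\mu,L)=(\frac23,\frac83,6)$. Then (15) holds and
$$
\Phi_n=\tfrac83\zeta+\tfrac13\zeta^2+\tfrac53Y+\frac{12Y}{8Y+9}-3 .
$$
We shall use that $n\theta=n\arcsin(y/n)$, and that this expression decreases in $n$ for fixed $y$. There are four subcases.

*(i) $n=1$.* Here $\zeta=\cos\theta\ge\frac12$ and $Y=1-\zeta^2$, so $(1-\zeta)^2\le Y/2$. Thus
$$
\Phi_1=\frac{12Y}{8Y+9}-\tfrac43(1-\zeta)^2\ge\tfrac{12}{17}Y-\tfrac23Y\ge0 .
$$

*(ii) $Y\ge\frac92$.* Minimizing over $\zeta$ gives $\Phi_n\ge-\frac{16}3+\frac{15}2+\frac65-3>0$.

*(iii) $n\ge2$ and $n\theta\le\pi/2$.* Then $y\le n\theta<2$ and $n\theta\le2\arcsin(y/2)$. Since $\sin n\theta\le y$, we have $\zeta\ge\cos n\theta\ge1-Y/2$. Hence
$$
\Phi_n\ge\tfrac83\zeta+\tfrac13\zeta^2+\tfrac{10}3(1-\zeta)-3=\tfrac13(1-\zeta)^2\ge0 .
$$

*(iv) $n\ge2$, $n\theta>\pi/2$ and $Y<\frac92$.* We claim that $0>\zeta\ge2-Y$.

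If $n=2$, then $2<Y\le\frac83$ and $\zeta=(2-Y)/\sqrt{4-Y}$, so the claim holds.

If $n\ge3$, then $n\theta\le3\arcsin(y/3)<3\pi/4$. Therefore
$$
0>\zeta\ge y\cot\big(3\arcsin\tfrac y3\big)=(9-4Y)\frac{\sqrt{9-Y}}{27-4Y}.
$$
In particular $9-4Y<0$. Since $4\sqrt{9-Y}\le13-Y\le27-4Y$, we get $\zeta\ge\frac94-Y$, which proves the claim.

The claim gives $Y\ge2-\zeta>2$, and so
$$
\Phi_n\ge\tfrac13\zeta^2+\zeta+\tfrac13+\tfrac{24}{25}\ge-\tfrac34+\tfrac13+\tfrac{24}{25}>0 .
$$
This completes the proof. ∎

### 3.2. From the circle to the sphere

Fix $\theta\in(0,\pi)$ and a smooth positive even function $h=e^\phi$. Let $(e_1,e_2)$ be a uniformly distributed orthonormal pair, and let $x$ be independent of it and uniform on $[0,2\pi]$. Put $\sigma(x)=e_1\cos x+e_2\sin x$. Then $(\sigma,\sigma')=(\sigma(x),\sigma(x+\theta))$ is a uniformly distributed pair of points at angle $\theta$. The function $g(x)=\sqrt{h(\sigma(x))}$ is $\pi$-periodic because $h$ is even.

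With $p,q$ as in Section 3.1, write
$$
\nabla\phi(\sigma)=2p\,\dot\sigma(x)+u,\qquad\nabla\phi(\sigma')=2q\,\dot\sigma(x+\theta)+u',
$$
where $u,u'$ are orthogonal to $e_1$ and $e_2$. The numbers $X_{ij}\phi$ are the components of $\sigma\wedge\nabla\phi$, and $\sigma\wedge\dot\sigma=e_1\wedge e_2$. Hence
$$
\begin{aligned}
\sum_{i<j}\big((X_{ij}\phi)'-X_{ij}\phi\big)^2&=4(p-q)^2+|u|^2+|u'|^2-2\cos\theta\;u\cdot u'\\
&\ge4(p-q)^2+s^2\max(|u|^2,|u'|^2).
\end{aligned}
$$
The last term is the curvature term, which gives the bound $d-2$ of [ISV]. The improvement comes from keeping $4(p-q)^2$.

Given $\sigma$, the vector $\dot\sigma$ is uniform among unit tangent vectors. So $\mathbb E[h|u|^2]=4(d-2)\mathbb E[\dot g^2]$, and likewise at $\sigma'$. For $d\ge3$, Proposition 7 gives
$$
\begin{aligned}
\tfrac14\,\mathbb E\Big[(h+h')\sum_{i<j}\big((X_{ij}\phi)'-X_{ij}\phi\big)^2\Big]&\ge\mathbb E\big[(A+s^2E)+(d-3)s^2E\big]\\
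&\ge d\,\mathbb E[R]=d\,\mathbb E\Big[\frac{(h'-h)^2}{h+h'}\Big].
\end{aligned}
$$
Integrating against $b(\cos\theta)\sin^{d-2}\theta\,d\theta$ proves $\Lambda_b\ge d$.

### 3.3. Monotonicity

The remaining assertion follows from [ISV, Theorem 1.2]. We recall their computation to confirm the normalization of (3).

Let $F=f\otimes f$ and $\mathcal BF=\int b\,(F'-F)\,d\sigma'$. Then $2\frac d{dt}I(f)$ is the derivative, in the direction $\alpha\mathcal BF$, of
$$
I(F)=\iint\frac1F\Big(\tfrac12|\nabla_zF|^2+2(\partial_rF)^2+\frac2{r^2}\sum_{i<j}(X_{ij}F)^2\Big).
$$
Each field $Z\in\{\partial_{z_i},\partial_r,X_{ij}\}$ commutes with $\mathcal B$. With $a=Z\log F$, the derivative of $\int(ZF)^2/F\,d\sigma$ equals
$$
-\frac\alpha2\iint b\,(F+F')(a'-a)^2-(Z\alpha)\iint b\,(F'-F)(a'-a).
$$
Only $Z=\partial_r$ has $Z\alpha\ne0$. Complete the square for this field, and use (3) for the $X_{ij}$. This gives
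$$
\frac d{dt}I(f)\le\frac12\iiint\frac\alpha{r^2}\Big(\frac{r^2(\partial_r\alpha)^2}{\alpha^2}-4d\Big)\frac{(F'-F)^2}{F+F'}\,b\,d\sigma'\,dv\,dv_*\le0 .
$$
Theorem 2 is proved. ∎

## 4. Proof of Theorem 3

Let $(e_1,e_2)$ be the standard basis of $\mathbb R^2$. For large $\ell$ take $f_0=\sum_{i=1}^4m_iM(\cdot-c_i)$, where
$$
c_{1,2}=\pm\ell e_1,\quad m_{1,2}=1,\qquad c_{3,4}=\pm\Big(\ell+\frac\gamma{2\ell}\Big)e_2,\quad m_{3,4}=\ell^{-5}.
$$
This datum can be normalized by scaling, which does not affect the conclusion.

Put $\xi=\nabla\log f_0$ and $\varphi=-2\operatorname{div}\xi-|\xi|^2$. With $\pi_i=m_iM(\cdot-c_i)/f_0$ and $\bar c=\sum\pi_ic_i$, a direct computation gives
$$
\varphi=4-|v-\bar c|^2-2\sum_i\pi_i|c_i-\bar c|^2 .
$$
Thus $|\varphi|\le C(\ell^2+|v|^2)$ everywhere, and
$$
\varphi(v)=4-|v-c_i|^2+O(e^{-c\ell^2})\qquad\text{for }|v-c_i|\le\ell/4. \tag{17}
$$

From $|\nabla f|^2/f\ge2\xi\cdot\nabla f-|\xi|^2f$ we get $I(f_t)\ge\int\varphi f_t$, with equality at $t=0$. The function $\varphi+|v|^2$ grows at most linearly, energy is conserved, and $f_t$ is continuous in $L^1((1+|v|^2)dv)$. So $\int\varphi f_t$ is differentiable at $t=0$, with derivative $\int\varphi\,Q(f_0)$. It suffices to make this derivative positive.

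Let $v',v_*'$ be the velocities obtained by rotating $v,v_*$ through the angle $\theta$ about their midpoint. Then
$$
\int\varphi\,Q(f_0)=\int_{-\pi}^\pi b(\cos\theta)\Psi(\theta)\,d\theta,
$$
where
$$
\Psi(\theta)=\frac12\iint|v-v_*|^\gamma f_0(v)f_0(v_*)\big[\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)\big]dv\,dv_* .
$$
The function $\Psi$ is continuous and $\pi$-periodic. We compute $\Psi(\pi/2)$ by splitting $f_0\otimes f_0$ into pairs $(i,j)$ of Gaussians.

*Pairs containing the index 3 or 4.* These contribute $O(\ell^{-5}\ell^{2+\gamma})=O(\ell^{\gamma-3})$.

*The pairs $(1,1)$ and $(2,2)$.* These contribute $O(e^{-c\ell^2})$. This follows from (17) and Gaussian tail bounds, because $|v-c_i|^2$ is a collision invariant.

*The pairs $(1,2)$ and $(2,1)$.* These contribute equally, which cancels the factor $\frac12$. For $(1,2)$ write
$$
v=z+\ell e_1+w,\qquad v_*=z-\ell e_1-w .
$$
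Here $z$ and $w$ are independent centred Gaussian vectors with covariance $\frac12\mathrm{Id}$. Up to an exponentially small error we may restrict to $|z|,|w|\le\ell/10$. Then $v'$ and $v_*'$ lie within $\ell/4$ of $c_3$ and $c_4$ respectively. By (17), the bracket in $\Psi$ equals, up to an exponentially small error,
$$
2|w|^2-2\Big|w-\frac\gamma{2\ell}e_1\Big|^2=\frac{2\gamma w_1}\ell-\frac{\gamma^2}{2\ell^2}.
$$
Also
$$
|v-v_*|^\gamma=(2\ell)^\gamma\big(1+\gamma w_1/\ell+O(|w|^2/\ell^2)\big).
$$

Using $\mathbb Ew_1=0$ and $\mathbb Ew_1^2=\frac12$, and adding all the contributions, we find
$$
\Psi(\pi/2)=2^{\gamma-1}\gamma^2\ell^{\gamma-2}+O(\ell^{\gamma-3}).
$$
Fix $\ell$ so large that this is positive. Let $b_N(\cos\theta)$ be the probability density proportional to $e^{-N\cos^2\theta}$. As $N\to\infty$ it concentrates at $\theta=\pm\pi/2$, so $\int b_N\Psi\to\Psi(\pi/2)>0$. Taking $b=b_N$ with $N$ large proves the theorem. ∎
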